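# Origin of the Raman pressure threshold and of its isostatic window in network glasses

Claude

*Autonomous unpublished manuscript*

Raman modes of Ge$_x$Se$_{1-x}$ glasses blue-shift only above a pressure $P_c$, which vanishes in a composition window and is positive on both sides of it. We derive this pattern for the load on the covalent bonds. Two general results show that stress within the covalent network cannot by itself produce a threshold, and that non-bonded contacts can do so only if the network is soft. We then analyze a mean-field network with bond-length misfit, limited torsions and breakable bond-bending constraints. We prove that $P_c$ is positive in floppy networks, vanishes on a finite interval around $x=1/5$ and, for small misfit, is positive again in overconstrained networks. The floppy branch is found in closed form. Every state that bears pressure is exactly isostatic, so $P_c$ measures the slack that must be used up before the backbone takes load.

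## I. PRESSURE THRESHOLDS IN THE THREE ELASTIC PHASES

Constraint counting makes Ge$_x$Se$_{1-x}$ floppy below $x=1/5$ and overconstrained above it [1]. Murase and Fukunaga [2] found that the corner-sharing Raman mode shifts only above a threshold pressure. Wang, Mamedov, Boolchand, Goodman and Chandrasekhar [3] showed that this threshold nearly vanishes for $0.20<x<0.25$ and grows on either side, reaching 32 kbar in GeSe$_2$. They associated $P_c$ with internal stress and its absence with isostaticity. They also noted that linear elasticity cannot give a threshold, asked which distortions can, and suggested internal contacts.

Later theories obtained an intermediate phase from self-organization [4,5] and treated networks with bond misfit [6]. Simulations have quantified internal stress [7]. To our knowledge, none of this work derives $P_c(x)$. The closest idea is the flexibility window of zeolites [8], a range of densities over which a flexible framework stays unstrained. The difficulty is to explain why such a range should disappear and then *return* as constraints are added.

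Our model uses three earlier ideas. Bond-bending constraints can be intact or broken [9], and simulations show them softening with Ge content and with pressure [10]. Weak forces can be treated in mean field [6]. Network geometry can be replaced by a random matrix, as in perceptron models of jamming, which also have isostatic phases [11].

Section II gives the model, results and proofs. Section III discusses their meaning and limits, and Section IV concludes.

## II. THEORETICAL PROCEDURE AND RESULTS

### A. Load Carried by the Bonds

Take any periodic sample of $N$ atoms and volume $V$. Let bond $b$ have length $r_b$ and compressive force $f_b=-\partial E_{\rm cov}/\partial r_b$ at fixed angles. A dilation changes no angle or torsion, so the classical virial theorem gives

$$p\equiv\frac1{3V}\Big\langle\sum_b r_bf_b\Big\rangle=P-P_{\rm nb}-\frac{Nk_BT}{V},\tag{1}$$

where $P_{\rm nb}$ is the non-bonded pressure. As in [3], we attribute the blue shift to anharmonic bond compression, and we take it proportional to the change in $p$.

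Equation (1) holds for any self-stress and any number of floppy modes. Its last term is only about 1.4 kbar at room temperature. A threshold therefore requires the non-bonded forces to take essentially all of the applied pressure.

To see when contacts can do this, consider small displacements at $T=0$. Let the covalent network be harmonic and stable, with relaxed bulk modulus $K_{\rm cov}$. Let contact $c$ have length $r_c$ and a force $F_c$ that is nondecreasing in its shortening, with slope at most $k_c$. Contacts may open and close. Put $K_{\rm nb}=\sum_ck_cr_c^2/9V$.

**Proposition.** *If $p(P)=p(0)$ for some $P>0$, then $K_{\rm cov}\le K_{\rm nb}/4$.*

*Proof.* By (1), $\sum r_c\Delta F_c=3PV$. The Cauchy–Schwarz inequality gives $\sum\Delta F_c^2/k_c\ge P^2V/K_{\rm nb}$. Apply virtual work to the actual displacement, whose volume strain is $e$:
$$Pe\ge K_{\rm cov}e^2+P^2/K_{\rm nb}\ge2Pe\sqrt{K_{\rm cov}/K_{\rm nb}}.\qquad∎$$

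Thus even the overconstrained backbone must be soft against compression.

### B. Network Model

The network has $t=(1+x)N$ bonds, $t$ torsions and $a=(1+4x)N$ independent angles. These are functions of $3N$ coordinates, so they obey $d=2t+a-3N=6xN$ compatibility conditions. We ignore $O(1)$ corrections and rounding. Maxwell's count of redundant constraints is
$$s=(d-t)_+=(5x-1)_+N,$$
where $y_+=\max(y,0)$.

Bonds are inextensible. Their relative length misfits $m_b$ satisfy $\sum m_b=0$ and $\sum m_b^2=t\sigma^2$. Under a linear compression $u$ of the cell, non-affine motion must lengthen bond $b$ by the fraction $u+m_b$.

Let $z\in\mathbb R^n$, with $n=t+a$, list the changes in torsions and angles. Compatibility reads

$$Sz=b(u)\equiv-B(u\mathbf 1+m),\qquad |z_i|\le\delta .\tag{2}$$

Here $\delta$ is a steric stop. In the mean-field model, $S$ ($d\times n$) and $B$ ($d\times t$) have independent standard normal entries.

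Torsions cost nothing. An angle is intact if $z_i=0$, and otherwise is broken at cost $\varepsilon$. Let $J(b)$ be the least number of broken angles in a solution of (2), with $J=\infty$ if there is none. Non-bonded forces supply a bulk modulus $K$. At fixed reference density $N/V$, the state at pressure $P\ge0$ minimizes

$$H(u)=\varepsilon J(b(u))+V\left(\tfrac92Ku^2-3Pu\right),\qquad\text{and}\qquad p=P-3Ku .\tag{3}$$

We define $P_c$ as the largest $P_0\ge 0$ such that $p\to0$ in probability, as $N\to\infty$, for every $0\le P<P_0$. Below, "whp" means with probability tending to one, and $g$ is a standard normal variable.

### C. Threshold Pressure

**Theorem.** *Let $0<x\le1/3$, $0<\sigma\le\delta/2$ and $\varepsilon,K>0$. Every sequence of sizes has a subsequence along which the following hold, with $R(x)$ independent of $\sigma,\delta,\varepsilon,K$.*

*(i) The threshold is*
$$P_c=3K\sqrt{\left(\delta^2R(x)^2-\sigma^2\right)_+}.\tag{4}$$

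*(ii) Given $P$ and $h>0$, for all large $\varepsilon$ we have $|p-(P-P_c)_+|\le h$ whp.*

*(iii) $R(1/5)=0$. For $x<1/5$,*
$$R^2=\sqrt{\frac2\pi}\,\frac{e^{-\kappa^2/2}}{\kappa}-f,\qquad\text{where}\quad\Pr(|g|>\kappa)=f\equiv\frac{1-5x}{1+x}.\tag{5}$$

*(iv) For $x>1/5$, $R_-(x)\le R\le R_+(x)$, with bounds independent of the subsequence. Here $R_+\to0$ as $x\downarrow1/5$, and $R_-$ is bounded away from zero on $[x_0,1/3]$ for every $x_0>1/5$.*

*(v) Almost surely, every minimizer with $p\ne0$ is isostatic. Its bonds, intact angles and engaged stops are exactly $3N+1$ independent constraints on the $3N$ coordinates and $u$.*

**Corollary.** *There are $x_1<1/5<x_2$ such that $P_c>0$ for $x<x_1$ and $P_c=0$ on $[x_1,x_2]$. For any $x_0>1/5$ and sufficiently small $\sigma/\delta$, also $P_c>0$ on $[x_0,1/3]$.*

We prove these statements in Sections D–G, in units where $\delta=1$.

### D. Counting Broken Constraints

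Write $S_i$ for the columns of $S$. We use throughout that $\|S\|\le C\sqrt N$ whp. The first lemma is a uniform version of Kashin's representation [12].

**Lemma 1.** *For each $\eta>0$ there is $c>0$ such that the following holds whp. For every set $D$ of at least $d+\eta N$ columns, every $b\in\mathbb R^d$ equals $Sz$ for some $z$ supported in $D$ with $|z|_\infty\le|b|/(cN)$.*

*Proof.* Take $|D|=d+\eta N$. The image under $S$ of the cube $[-1,1]^D$ has support function $\sum_{D}|S_i\cdot y|$. It suffices to bound this below by $cN$ on the unit sphere.

This function is $O(N)$-Lipschitz. If it is below $cN$ somewhere, it is $O(cN)$ at a point of a $c$-net of size $(3/c)^d$. For fixed $y$ and $D$ this has probability at most $(C'c)^{|D|}$, by the volume of an $\ell_1$ ball. The union bound $2^n(3/c)^d(C'c)^{d+\eta N}$ tends to zero for small $c$. ∎

Let $\Phi(b,k)$ be the minimum of $|Sz-b|$ over $|z|_\infty\le1$ with at most $k$ broken angles.

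**Lemma 2.** *For $\eta>0$ and $0<h<1$ there is $\gamma>0$ such that, whp, for all $b$ and all $k\in[s+2\eta N,a]$,*
$$\Phi(b,k)\le\gamma N\quad\Longrightarrow\quad J((1-h)b)\le k-\gamma N .$$

*Proof.* Take a minimizing $z$ and a set of $k$ angles containing its broken ones. Multiply $z$ by $1-h$ and set $\gamma N$ of these angles to zero. The residual is at most $\gamma N+\|S\|\sqrt{\gamma N}=O(\sqrt\gamma N)$.

For $\gamma\le\eta$, the remaining angles of the set and the torsions number at least $d+\eta N$. Lemma 1 removes the residual with a correction of sup norm $O(\sqrt\gamma)/c$. This is below $h$ for small $\gamma$. ∎

A vector $b=-B(c_1\mathbf 1+c_2m)$ has independent normal entries of variance $t\rho^2$, where $\rho^2=c_1^2+c_2^2\sigma^2$. We call $\rho$ its *amplitude*. In particular, $b(u)$ has amplitude $\rho(u)=\sqrt{u^2+\sigma^2}$.

The mean $\bar\Phi(\rho,k)$ of $\Phi(b,k)$ depends on $b$ only through $\rho$. It is nondecreasing in $\rho$, because $\Phi(\lambda b,k)\le\lambda\Phi(b,k)$ for $0\le\lambda\le1$.

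As a function of $(S,B)$, $\Phi$ is $O(\sqrt N)$-Lipschitz. Apply Gaussian concentration on a grid of spacing $1/N$ in $(c_1,c_2)$. This gives $|\Phi-\bar\Phi|\le N^{3/4}$ whp, uniformly in $k$ and in bounded amplitudes. Define
$$j_N(\rho)=N^{-1}\min\{k\in[s,a]:\bar\Phi(\rho,k)\le N^{3/4}\},$$
with $\min\emptyset=\infty$. By Helly's theorem, a subsequence converges pointwise to a nondecreasing function $j\ge s/N$. Set
$$R=\sup\{\rho:j(\rho)=s/N\}.$$

Any $d$ of the vectors $S_i$, $B\mathbf 1$, $Bm$ are almost surely independent. Hence $J(b)\ge s-1$ for all nonzero $b$ of the above form.

Fix $0<\rho_1<\rho_2$ and a small $\eta>0$. Concentration, and Lemma 2 with $1-h=\rho_1/\rho_2$, now give whp and uniformly over bounded amplitudes

$$\rho\ge\rho_1\ \Rightarrow\ J(b)\ge Nj_N(\rho_1)-1,\tag{6}$$

$$\rho\le\rho_1\ \Rightarrow\ J(b)\le\max\{Nj_N(\rho_2),\,s+2\eta N\}-\gamma N.\tag{7}$$

Applying both at $\rho=\rho_1$, with $\eta$ small, yields

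$$j(\rho_1)<j(\rho_2)\quad\text{whenever }\rho_2>R\text{ and }j(\rho_1)<\infty.\tag{8}$$

So the density of broken constraints stays at Maxwell's value below $R$ and increases strictly beyond it.

### E. Floppy Networks and the Window

We use the Gaussian min–max theorem [13]. Related calculations for box constraints appear in [14]. Let $G$ be a standard Gaussian matrix, let $\mathbf g,\mathbf g'$ be independent standard Gaussian vectors, and let $\mathcal W$ be compact. Put
$$X=\min_{w\in\mathcal W}|Gw|,\qquad Y=\min_{w\in\mathcal W}\left(|\mathbf g'||w|-\mathbf g\cdot w\right)_+ .$$
The theorem states that $\Pr(X<c)\le2\Pr(Y\le c)$. If $\mathcal W$ is convex, also $\Pr(X>c)\le2\Pr(Y\ge c)$.

Taking $w=(z,-\rho\sqrt t)$ gives $X=\Phi(b,k)$. Up to $o(N)$, $Y$ is the positive part of
$$\min_z\left[\sqrt{d(|z|^2+t\rho^2)}-\mathbf g\cdot z\right]=\min_{\kappa>0}\frac1{2\kappa}\Big[d+t\rho^2\kappa^2-\sum_i\psi_\kappa(g_i)\Big],$$
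where $\psi_\kappa(g)=g^2-(|g|-\kappa)_+^2$. The sum runs over all torsions and the $k$ angles with largest $|g_i|$. To obtain this identity, write $\sqrt{dA}=\min_\kappa(d/2\kappa+\kappa A/2)$ and minimize over each $z_i$.

The optimal $\kappa$ lies in a fixed compact subset of $(0,\infty)$, on which the law of large numbers holds uniformly. Define $\xi_k$ by $\Pr(|g|>\xi_k)=k/a$, and put

$$R_k^2=\sup_{\kappa>0}\frac{t\,\mathbb E\psi_\kappa(g)+a\,\mathbb E[\psi_\kappa(g);|g|>\xi_k]-d}{t\kappa^2}.\tag{9}$$

If $\rho>R_k$, then $\Phi\ge cN$ whp, and this persists when $k/N$ is increased slightly. Hence $R\le R_s\equiv R_+$.

The cases $k=0$ and $k=a$ are convex. There $\rho<R_k$ gives $\Phi=o(N)$ whp, so Lemma 2 and (6) bound $j$ from above. Three consequences follow.

*The network can be assembled.* Setting $\kappa=1$ gives $R_a^2\ge(0.849n-d)/t>0.8$. Thus $j$ is finite on a neighborhood of $[0,\sigma]$.

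*The case $x\le1/5$.* Here
$$R^2=R_0^2=\sup_\kappa\kappa^{-2}\left[f-\mathbb E(|g|-\kappa)_+^2\right].$$
The derivative in $\kappa$ is $2\kappa^{-3}[\Pr(|g|>\kappa)-f]$, which gives (iii). The resulting $R$ decreases continuously from $\infty$ to $0$ as $x$ goes from $0$ to $1/5$.

*The limit $x\downarrow1/5$.* The numerator in (9) at $k=s$ is at most $t[\omega-\mathbb E(|g|-\kappa)_+^2]$, where $\omega=(a/t)\mathbb E[g^2;|g|>\xi_s]\to0$. For small $\omega$ it is positive only if $\kappa>1$. Hence $R_+^2\le\omega\to0$.

### F. Overconstrained Networks

The main step is to show that $R>0$ for $x>1/5$. Breaking $s$ angles blindly does not work: it leaves a square Gaussian system, whose solution has entries of order $\rho\sqrt N$. Lemma 1 does not suffice either, because its constant degenerates as $\eta\to0$. We must use the freedom to choose *which* angles break.

**Lemma 3.** *For $x>1/5$ there are $\rho_0,\Lambda>0$ with the following property. Let $b$ have amplitude $\rho_0$. For every $\gamma>0$, whp some $z$ with $|z|_\infty\le\Lambda+1$ and at most $s+N^{2/3}$ broken angles satisfies $|Sz-b|=O(\gamma N)$.*

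The proof combines Gaussian conditioning [15], a conditional second moment as in [16], and concentration as in [17].

*Proof.* Let $\alpha=s/a\in(0,2/7]$. A small $\zeta>0$, depending only on $x$, is fixed in Step 3.

*Step 1: a small dense solution.* Apply Lemma 1 to all $n\ge d+N$ columns. For small $\rho_0$, whp $Sw=b$ is solvable in the cube $|w|_\infty\le\alpha\zeta$.

Run $l$ steps of projected gradient descent for $|Sw-b|^2/2$ on this cube, starting from zero, with step $1/(C^2N)$. The standard rate [18] gives $|Sw_l-b|^2\le C^2Nn/l$. So $w=w_l$ has residual at most $\gamma N$ for some $l$ independent of $N$.

The iteration sees $S$ only through the products $Sw_i$ and $S^Ty_i$, where $y_i=Sw_i-b$. Condition on these and on $b$. The block of $S$ orthogonal to all $w_i$ and $y_i$ remains standard Gaussian [15]. We may identify it with the same block of an independent Gaussian matrix $\tilde S$.

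Let $\Pi$ project onto the span of the $w_i$ and $S^Ty_i$, which has bounded dimension. If $\Pi v=0$, then $Sv$ is a projection of $\tilde Sv$. Therefore, whp, for every $v$,

$$|Sv|\le|\tilde Sv|+2C\sqrt N\,|\Pi v|.\tag{10}$$

All estimates below are uniform in $w$ and $\Pi$.

*Step 2: sparse trial vectors with mean $w$.* Put $\alpha_i=1$ for torsions and $\alpha_i=\alpha$ for angles, so that $\sum\alpha_i=d$. Take independent Bernoulli variables $I_i$ with means $\alpha_i$. Take independent standard normals $G_i$ conditioned on $|G_i|\le\Lambda$. Choose $\Lambda\ge2$ so that $\mathbb EG_i^2$ and $\Pr(|g|\le\Lambda)$ both exceed $1-\zeta$. Set
$$z_i=I_i(G_i+w_i/\alpha_i),\qquad v=z-w,\qquad D=\{i:I_i=1\}.$$

The $v_i$ are independent and centered. They have the form $v_i=I_iG_i+e_i$, where $|e_i|\le\zeta$ and $e_i$ is determined by $I_i$. Thus $L^2\equiv\mathbb E|v|^2=d+O(\zeta N)$.

Call a sample *typical* if
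$$\big||D|-d\big|\le N^{2/3},\quad\big||v|^2-L^2\big|\le N^{2/3},\quad\sum_DG_i^2\ge(1-2\zeta)d,\quad|\Pi v|\le N^{1/3}.$$
Chebyshev's inequality shows that this holds whp. Let $\mu$ be the law conditioned on being typical.

*Step 3: overlaps.* Let $q$ be the cosine of the angle between independent samples $v,v'$ from $\mu$. We claim that for each fixed $\tau\in[0,1)$,

$$\Pr(|q|\ge\tau)\le e^{o(N)}(1-\tau^2)^{d/2}.\tag{11}$$

It suffices to bound the unconditioned probability that both samples are typical and $q\ge\tau$. The case $q\le-\tau$ is treated in the same way.

First let $\tau$ be small. The products $v_iv_i'$ are independent, centered and uniformly subexponential. Their total variance is
$$t+\alpha^2a+O(\zeta N)=d-(1-\alpha)s+O(\zeta N).$$
Apply the exponential Markov inequality, with parameter $\tau$, to $v\cdot v'\ge\tau L^2-o(N)$. The probability is at most
$$\exp\left\{-\tfrac12\tau^2\left[d+(1-\alpha)s-O((\zeta+\tau)N)\right]+o(N)\right\}.$$
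The term $(1-\alpha)s$ is a positive multiple of $N$. So (11) holds for $\tau\le\tau_0$ and all small $\zeta$, where $\tau_0>0$ depends only on $x$.

Now let $\tau\ge\tau_0$, and condition on $D$ and on the second sample. On typical samples, the density of $v_D$ is at most $(2\pi e)^{-|D|/2}e^{O(\zeta N)+o(N)}$. By the volume formula for a ball, $v$ is typical with $v_D$ in a given ball of squared radius $\theta d$ with probability at most

$$\theta^{d/2}e^{O(\zeta N)+o(N)}.\tag{12}$$

The event $q\ge\tau$ implies $|v-\tau v'|^2\le(1-\tau^2)L^2+o(N)$. Outside $D$ we have
$$|(v-\tau v')_{D^c}|\ge\tau\sqrt Q-2\zeta\sqrt n,\qquad Q=\sum_{i\notin D}I_i'G_i'^2 .$$

Each angle independently contributes at least $1/4$ to $Q$ with probability at least $\alpha(1-\alpha)/2$. Hence $\Pr(Q<c_3d)\le e^{-c_4N}$, where $c_3,c_4>0$ depend only on $x$. There are two cases.

- If $Q\ge c_3d$ and $\zeta$ is small, (12) applies with $\theta=(1-\tau^2)(1-c_3\tau_0^2/4+O(\zeta))$.
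- If $Q<c_3d$, it applies with $\theta=(1-\tau^2)(1+O(\zeta))$, and this case carries the extra factor $e^{-c_4N}$.

In both cases a fixed exponential gain outweighs $e^{O(\zeta N)}$ once $\zeta$ is small. The choice of $\zeta$ does not depend on $\tau$ or $\gamma$. This proves (11).

*Step 4: second moment.* For $\beta>0$ let
$$Z=\int\exp\left(-\beta|\tilde Sv|^2/2|v|^2\right)d\mu(v),\qquad\lambda=\frac{\beta}{1+\beta}.$$
Gaussian integration gives
$$\mathbb EZ=(1+\beta)^{-d/2},\qquad\frac{\mathbb EZ^2}{(\mathbb EZ)^2}=\mathbb E(1-\lambda^2q^2)^{-d/2}.$$

Split the range of $|q|$ into intervals of length $h$. Since $\lambda<1$, (11) bounds the ratio by $e^{C_\beta hN+o(N)}$. As $h$ is arbitrary, the ratio is $e^{o(N)}$.

The Paley–Zygmund inequality gives $Z\ge\mathbb EZ/2$ with probability at least $e^{-o(N)}$. On that event, for large $\beta$,
$$M\equiv\inf_{v\ \rm typical}\frac{|\tilde Sv|}{|v|}\le\sqrt{\frac{d\ln(1+\beta)+2\ln2}{\beta}}\le\gamma\sqrt N .$$

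The function $M$ is 1-Lipschitz in $\tilde S$. Gaussian concentration forces its median below $\gamma\sqrt N+o(\sqrt N)$, so $M<2\gamma\sqrt N$ whp. By (10), the corresponding $z=w+v$ has residual $O(\gamma N)$. It has at most $|D|-t\le s+N^{2/3}$ broken angles. ∎

Divide $z$ and $b$ by $\Lambda+1$, and apply Lemma 2 and (6) with arbitrary $\eta$ and $h$. This gives
$$R\ge R_-\equiv\rho_0/(\Lambda+1)>0.$$
The constants depend only on a positive lower bound for $\alpha$, so they are uniform on $[x_0,1/3]$. This completes (iv).

### G. Response to Pressure

Let $u_P=P/3K$ and $u_c=\sqrt{(R^2-\sigma^2)_+}$. Up to a constant,
$$H=\varepsilon J+\tfrac92KV(u-u_P)^2,\qquad p=3K(u_P-u).$$
Since $J(b(0))<\infty$ whp, minimizers exist and are bounded.

*Proof of (i).* If $u_P<u_c$, then (7) gives $J(b(u_P))\le s+o(N)$. Since $J\ge s-1$ everywhere, $u\to u_P$ and $p\to0$.

Conversely, suppose that $p\to0$ for all $u_P$ in an open interval above $u_c$. By (6), $F(u)=j(\rho(u))$ is finite there. Take continuity points $u'<u''$ of $F$ in this interval. Compare the minimizer at $u_P=u''$ with the state $u'$. Equations (6) and (7) give
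$$0\le F(u'')-F(u')\le\frac{9KV}{2\varepsilon N}(u''-u')^2 .$$
Summing over ever finer subdivisions shows that $F$ is constant on its continuity points. This contradicts (8), so $P_c=3Ku_c$.

*Proof of (ii).* By (6)–(8), states with $|u|\ge u_c+h$ break at least $cN$ more angles than the state $u=0$. They gain at most $VP^2/2K$ in the rest of $H$, so large $\varepsilon$ excludes them.

If $u_c>0$, then $J$ is minimal up to $o(N)$ at each point of $[0,u_c)$. This excludes the remaining states farther than $h$ from $\min(u_P,u_c)$. Hence $|p-(P-P_c)_+|\le3Kh+o(1)$, with $h$ arbitrary.

*Proof of (v).* Fix the broken set of a minimizer, and let $y$ be the Lagrange multiplier of (2). The bond loads are $r_bf_b=(B^Ty)_b$. Stationarity in $u$ gives $\sum r_bf_b=3Vp$, in agreement with (1). So $p\ne0$ implies $y\ne0$.

Call a torsion or broken angle *free* if it is not at a stop. The vector $y$ is orthogonal to every free column, so there are at most $d-1$ of them.

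On the other hand, (2) puts $Bm+\sum_{\rm stops}\pm S_i$ in the span of $B\mathbf 1$ and the free columns. The Gaussian vector $Bm$ is independent of $S$ and $B\mathbf 1$, and there are finitely many choices of columns and signs. Almost surely, then, that span is all of $\mathbb R^d$.

There are thus exactly $d-1$ free variables, and (2) determines them and $u$ uniquely. The active constraints number $t+n-(d-1)=3N+1$ and are independent. ∎

The Corollary follows from (i), (iii) and (iv), with $x_1$ defined by $\delta R(x_1)=\sigma$.

## III. DISCUSSION

### A. What the Threshold Measures

The quantity $\delta R$ is the largest strain that the backbone can absorb at no extensive cost. Floppy networks absorb it by torsion. Overconstrained networks must break $s$ constraints anyway, and Lemma 3 shows that choosing them well absorbs a finite strain. Both resources vanish at $x=1/5$.

Misfit and compression draw on this same capacity, and they add in quadrature. Wherever $\delta R<\sigma$, the misfit has already exhausted it at $P=0$. That is why $P_c$ vanishes on an interval, although the model contains no rule that creates a window.

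This supports the link to isostaticity proposed in [3], with engaged stops counted among the constraints. It does not support reading $P_c$ as a stored stress. By (4), greater misfit *lowers* $P_c$, and a zero threshold does not show that a network is free of frustration.

### B. Relation to Experiment

Equation (5) gives $R=0.29$, $0.19$ and $0.09$ at $x=0.15$, $0.17$ and $0.19$. With $K=280$ kbar [3] and the illustrative values $\delta=0.05$ and $\sigma=0.002$, the first two thresholds are 12 and 8 kbar. These numbers indicate the scale and are not a fit.

The model makes three testable predictions.

1. On the floppy side, $P_c^2$ is linear in the known function $R(x)^2$. Near the window, $P_c\propto(x_1-x)^{1/2}$.
2. The blue shift is proportional to $P-K|\Delta V|/V$. It should begin where the equation of state departs from its low-pressure branch.
3. Below $P_c$, the density of broken constraints stays at $(5x-1)_+$.

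### C. Limits of the Model

Section II A applies to any network geometry. The Theorem concerns ground states of a linearized mean-field model and omits kinetics and thermal rounding. Our identification of the Raman shift with $p$ neglects the angle dependence of the mode frequency [19] and the difference between Ge–Se and Se–Se bonds. We have not calculated linewidths or the non-reversing enthalpy.

For $x>1/5$ we have bounded $R$, but have not proved that it is monotone or independent of the subsequence. The upper edge of the window is therefore only bracketed. The model window straddles $x=1/5$, while the observed one lies above it. Edge-sharing rings, which move the Maxwell point upward, are not included.

## IV. CONCLUSIONS

A pressure threshold requires a backbone that can contract without loading its bonds. Limited torsions provide this in floppy networks, and the choice of broken constraints provides it in overconstrained ones. In the mean-field model these two mechanisms give the observed sequence of positive, zero and positive thresholds, with a window of finite width. The threshold obeys Eq. (4), and the backbone is isostatic whenever it bears pressure.

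## References

[1] J. C. Phillips, J. Non-Cryst. Solids **34**, 153 (1979); M. F. Thorpe, *ibid.* **57**, 355 (1983).

[2] K. Murase and T. Fukunaga, AIP Conf. Proc. **120**, 449 (1984).

[3] F. Wang, S. Mamedov, P. Boolchand, B. Goodman and M. Chandrasekhar, Phys. Rev. B **71**, 174201 (2005); cond-mat/0408502.

[4] M. F. Thorpe, D. J. Jacobs, M. V. Chubynsky and J. C. Phillips, J. Non-Cryst. Solids **266–269**, 859 (2000).

[5] J. Barré, A. R. Bishop, T. Lookman and A. Saxena, Phys. Rev. Lett. **94**, 208701 (2005); M. V. Chubynsky, M.-A. Brière and N. Mousseau, cond-mat/0602412.

[6] L. Yan, G. Düring and M. Wyart, Proc. Natl. Acad. Sci. USA **110**, 6307 (2013); L. Yan and M. Wyart, Phys. Rev. Lett. **113**, 215504 (2014).

[7] X. Li, W. Song, M. M. Smedskjaer, J. C. Mauro and M. Bauchy, J. Non-Cryst. Solids X **1**, 100013 (2019).

[8] A. Sartbaeva, S. A. Wells, M. M. J. Treacy and M. F. Thorpe, Nat. Mater. **5**, 962 (2006).

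[9] M. Zhang and P. Boolchand, Science **266**, 1355 (1994); P. K. Gupta and J. C. Mauro, J. Chem. Phys. **130**, 094503 (2009).

[10] M. Bauchy *et al.*, Phys. Rev. B **84**, 054201 (2011); M. Bauchy and M. Micoulaut, Nat. Commun. **6**, 6398 (2015).

[11] S. Franz and G. Parisi, J. Phys. A **49**, 145001 (2016); S. Franz, A. Sclocchi and P. Urbani, Phys. Rev. Lett. **123**, 115702 (2019).

[12] B. S. Kashin, Izv. Akad. Nauk SSSR Ser. Mat. **41**, 334 (1977); Yu. Lyubarskii and R. Vershynin, math/0611343.

[13] Y. Gordon, Lecture Notes in Math. **1317**, 84 (1988); C. Thrampoulidis, S. Oymak and B. Hassibi, arXiv:1408.4837.

[14] M. Stojnic, arXiv:1306.4375.

[15] E. Bolthausen, Commun. Math. Phys. **325**, 333 (2014).

[16] J. Ding and N. Sun, "Capacity lower bound for the Ising perceptron," Proc. 51st ACM STOC (2019).

[17] A. M. Frieze, Discrete Math. **81**, 171 (1990).

[18] A. Beck and M. Teboulle, SIAM J. Imaging Sci. **2**, 183 (2009), Theorem 3.1.

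[19] P. N. Sen and M. F. Thorpe, Phys. Rev. B **15**, 4030 (1977).
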